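# Value Maximization for the Continuous Random Energy Model with Classical and Quantum Query Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how many queries are needed to optimize the continuous random energy model (CREM) at every value between its algorithmic threshold and its ground state. This range was known to be exponentially hard, but the exponent was not known. Let the model have depth $n$ and a continuous covariance profile $A$. We show that the largest value a classical algorithm can find with $2^{\gamma n}$ queries is $(S(\gamma)+o(1))n$, where $S(\gamma)=\sqrt{2\ln 2}\int_0^1\sqrt{G_\gamma'(z)}\,dz$ and $G_\gamma$ is the shortest path from $(0,0)$ to $(1,1)$ between the curves $A(z)$ and $A(z+\gamma)$. Beam search attains this value, which confirms a prediction of Legrand and Maillard for exponential budgets. For quantum algorithms, the answer is $S(2\gamma)$. Hence the threshold holds against all quantum algorithms, and the quantum speedup above it is exactly quadratic. The proof reduces adaptive search to power allocation for an energy harvesting transmitter whose battery has size $\gamma$. A separation principle shows that the same path remains optimal when the Gaussian weights are replaced by any Lévy weights with finite exponential moments.

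## I. Introduction

In many random optimization problems, efficient algorithms stop at a threshold strictly below the optimum. It is then natural to ask how much time each further improvement costs. The continuous random energy model (CREM), introduced by Bovier and Kurkova [1] as an extension of Derrida's generalized random energy model, is a spin glass in which this question can be studied without computational assumptions. It is a Gaussian process on a binary tree of depth $n$, described by a nondecreasing profile $A$. Its maximum is $(x_s+o(1))n$, where $x_s=\sqrt{2\ln2}\int_0^1\sqrt{\hat A'}$ and $\hat A$ is the least concave majorant of $A$.

In [2], Addario-Berry and Maillard identified the algorithmic threshold $x_*=\sqrt{2\ln2}\int_0^1\sqrt{A'}$ for profiles with a Riemann-integrable density. A leaf of value $xn$ can be found in linear time if $x<x_*$, and requires $e^{cn}$ queries for some $c>0$ if $x>x_*$. No algorithm matching this lower bound was given. In [3], Legrand and Maillard analyzed beam search of width $N$ for $1\ll\ln N\ll n$, where the output is $x_*n+o(n)$. They posed the efficiency of general algorithms as an open problem, and predicted that beam search is close to optimal for its complexity. Related lower bounds concern homogeneous trees [4] and Gibbs sampling [5]. To our knowledge, the cost of the values $x_*<x<x_s$ has not been determined, and no bound has been published for quantum algorithms.

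A seemingly unrelated line of work concerns transmitters that cannot spend energy before harvesting it. The optimal power profile was found in [6] for an infinite battery and in [7] for a finite one. In [8], Huang, Zhang and Cui solved a non-convex relay problem by a separation principle. The source profile is a shortest path under a cumulative energy curve. It is optimal for several concave utilities at once, so it can be fixed before the rest of the system is designed. The simultaneous optimality of such paths, also called taut strings, is classical in other settings [9], [10].

In this paper, we carry this idea over to the CREM. The logarithm of the number of candidate paths plays the role of stored energy: branching replenishes it, selection spends it, and the query budget limits the battery. We consider two types of algorithms:

1. *Classical algorithms*, which query vertices adaptively and in any order.
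2. *Quantum algorithms*, which may query vertices in superposition.

Our results are the following.

1. For the classical case, we find the optimal value at every exponential budget. It is attained by beam search, and also by a depth-first search that uses polynomial memory and queries only leaves. In particular, the exponent for approaching the ground state is the largest horizontal distance between $A$ and $\hat A$.
2. For the quantum case, we show that every exponent is exactly halved.
3. We prove a separation principle. The optimal allocation depends only on $A$ and the battery size, and not on the law of the weights.

The converse builds on the block decomposition of [2]. That proof looks for one atypically steep block. Here the cumulative cost is bounded over every interval of blocks, and these bounds are exactly the battery constraints. Variational problems over trajectories were used for the maximum without a budget in [11] and [2].

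Section II describes the model, and Section III formulates the problems and states the main theorem. Section IV solves the allocation problem. Sections V and VI treat the classical and quantum cases. Section VII gives an example, and Section VIII concludes.

*Notation:* $\log$ and $\ln$ are the binary and natural logarithms, and $(x)^+=\max(x,0)$. The depth of a vertex $v$ is $|v|$, and $v[k]$ is its ancestor at depth $k$. "With high probability" (w.h.p.) means with probability tending to one as $n\to\infty$.

## II. System Model

Let $A:[0,1]\to[0,1]$ be continuous and nondecreasing, with $A(0)=0$ and $A(1)=1$. Set $A=0$ to the left of $0$ and $A=1$ to the right of $1$. Let $(L_t)$ be a nonzero Lévy process with mean zero, such that $\Lambda(\theta)=\ln\mathbb E e^{\theta L_1}$ is finite for all real $\theta$.

The vertices of the tree are the binary strings of length at most $n$. Each edge from depth $k-1$ to depth $k$ carries an independent weight distributed as $L_{n(A(k/n)-A((k-1)/n))}$. The value $X_v$ is the total weight of the path from the root to $v$. The CREM is the case where $L$ is standard Brownian motion.

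A classical query at $v$ returns $X_v$. A quantum query is the unitary $|v,z\rangle\mapsto|v,z\oplus\langle X_v\rangle\rangle$. Here $\langle x\rangle$ is a finite binary encoding that determines $x$ to within $1$ whenever $|x|\le n^2$. The converse below holds at any finite precision. A quantum algorithm alternates queries with unitaries that do not depend on the weights. An algorithm of either type may be randomized, and ends by naming a leaf $\hat v$.

For $\alpha,p\ge0$, define
$$\psi(\alpha,p)=\inf_{\theta>0}\frac{\alpha\Lambda(\theta)+p\ln2}{\theta}.\tag{1}$$
For the CREM, $\psi(\alpha,p)=\sqrt{2\alpha p\ln 2}$. In general, $\psi$ is nonnegative, nondecreasing in each argument, concave and positively homogeneous. It vanishes on both axes. Being also upper semicontinuous, it is continuous. Consequently,
$$\psi(\alpha,p+p')\le\psi(\alpha,p)+\psi(\alpha,p'),\qquad \sum_j\psi(\alpha_j,p_j)\le\psi\Big(\sum_j\alpha_j,\sum_jp_j\Big).\tag{2}$$

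We use two standard estimates. Let $\alpha_n\to\alpha$, and let $Y$ be distributed as $L_{n\alpha_n}$. If $y>\psi(\alpha,p)$, Chernoff's bound gives
$$\Pr(Y\ge ny)\le2^{-pn}\quad\text{for all large }n.\tag{3}$$
If $y<\psi(\alpha,p)$, then
$$\Pr(Y\ge ny)=2^{-r(y)n+o(n)},\qquad r(y)=\frac1{\ln2}\sup_{\theta\ge0}\{\theta y-\alpha\Lambda(\theta)\}\le p.\tag{4}$$
The function $r$ is convex and finite on $(-\infty,\psi(\alpha,p))$, hence continuous there. For $y\ge0$, (4) follows from Cramér's theorem [12]. For $y<0$, the probability tends to one by Chebyshev's inequality.

## III. Problem Formulation

### A. The Search Problem

For $\gamma>0$, consider
$$\text{(P1)}\qquad\sup\ x\quad\text{s.t.}\quad X_{\hat v}\ge xn\ \text{ w.h.p., using at most }2^{\gamma n}\text{ queries},$$
where the supremum is also over sequences of algorithms. Its value is denoted by $x_C(\gamma)$ in the classical case and by $x_Q(\gamma)$ in the quantum case.

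### B. The Allocation Problem

Divide the tree into $m$ blocks at the depths $n_j=\lfloor jn/m\rfloor$, and put $\alpha_j=A(j/m)-A((j-1)/m)$. For $|v|\ge n_j$, write $Y_j(v)=X_{v[n_j]}-X_{v[n_{j-1}]}$. The estimates (3) and (4) apply to $Y_j(v)$ with $\alpha=\alpha_j$.

Informally, each block multiplies the number of paths by $2^{n/m}$, and requiring $Y_j\ge n\psi(\alpha_j,p_j)$ keeps a fraction $2^{-p_jn}$ of them. The population must not die out, and at most $2^{\gamma n}$ paths can be followed. This suggests
$$\text{(P2)}\qquad V_m(\gamma)=\max_{p_1,\dots,p_m\ge0}\ \sum_{j=1}^m\psi(\alpha_j,p_j)$$
$$\text{s.t.}\qquad\sum_{j=1}^kp_j\le\frac km,\qquad\sum_{j=i+1}^kp_j\le\frac{k-i}m+\gamma,\qquad0\le i<k\le m.$$
These are the constraints of a transmitter that harvests $1/m$ per block into an initially empty battery of size $\gamma$. We first show that no energy needs to be wasted.

**Proposition 3.1.** Problem (P2) has an optimal solution whose partial sums $P_k=\sum_{j\le k}p_j$ satisfy
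$$k/m-\gamma\le P_k\le k/m\quad(0\le k\le m),\qquad P_m=1.\tag{5}$$
Moreover, every nonnegative vector satisfying (5) is feasible.

*Proof:* Given an optimal $p$, set $b_0=0$ and $b_k=\min\{\gamma,\,b_{k-1}+1/m-p_k\}$. Unrolling the recursion shows that $b_k$ is the minimum of $\gamma$ and of slacks of constraints of (P2). Thus $0\le b_k\le\gamma$. Define $P_k=k/m-b_k$ for $k<m$, and $P_m=1$. Then (5) holds and $P_k-P_{k-1}\ge p_k$, so the objective does not decrease. Finally, (5) gives $P_k-P_i\le(k-i)/m+\gamma$, which proves feasibility. ∎

The curve through the points $(P_k,A(k/m))$ leads to a continuous problem. For $\gamma\ge0$, define
$$\text{(P3)}\qquad S(\gamma)=\sup_G\int_0^1\psi(G'(z),1)\,dz$$
$$\text{s.t.}\qquad G\text{ is nondecreasing},\qquad A(z)\le G(z)\le A(z+\gamma),\quad0\le z\le1.$$
Here $G'$ is the derivative almost everywhere. The main result is that (P3) solves (P1).

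**Theorem 3.1.** For every $\gamma>0$,
$$x_C(\gamma)=S(\gamma),\qquad x_Q(\gamma)=S(2\gamma).$$
More precisely:

1. If $x<S(\gamma)$, a leaf of value at least $xn$ can be found w.h.p. with $2^{\gamma n}$ classical queries, and also with $2^{\gamma n/2}$ quantum queries. Both algorithms use polynomial memory and query only leaves.
2. If $x>S(\gamma)$, there is $c>0$ such that, for all large $n$, every classical algorithm with $2^{\gamma n}$ queries and every quantum algorithm with $2^{\gamma n/2}$ queries has $\Pr(X_{\hat v}\ge xn)\le2^{-cn}$.

The classical statements are proved in Section V, and the quantum ones in Section VI.

## IV. Optimal Solution for the Allocation Problem

### A. Separation Principle

Let $\mathcal F$ be the set of continuous, concave, nondecreasing functions $f$ on $[0,\infty)$ with $f(0)=0$ and $f(g)/g\to0$ as $g\to\infty$. Put $J_f(G)=\int_0^1f(G')$. The function $\psi(\cdot,1)$ belongs to $\mathcal F$, since $\psi(g,1)/g=\psi(1,1/g)$. We regard a feasible $G$ as a curve from $(0,0)$ to $(1,1)$ by filling any jumps with vertical segments.

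**Proposition 4.1.** For every $\gamma\ge0$, there is a feasible $G_\gamma$ for (P3) that maximizes $J_f$ for all $f\in\mathcal F$ simultaneously. It is a shortest feasible curve, and every shortest feasible curve has the same derivative almost everywhere. For $\gamma\ge1$, we have $G_\gamma=\hat A$.

*Proof:* See Appendix A. ∎

**Remark 4.1.** As in [8], the design splits into two stages. The path $G_\gamma$ is found first, from $A$ and $\gamma$ alone. The law of the weights enters only afterwards, through $S(\gamma)=\int_0^1\psi(G_\gamma',1)$.

### B. The Tradeoff Curve

Define the largest horizontal distance between $A$ and $\hat A$,
$$\gamma_s=\min\{\gamma\ge0:\ \hat A(z)\le A(z+\gamma)\text{ for all }z\in[0,1]\}.\tag{6}$$

**Proposition 4.2.** The following hold.

1. $V_m(\gamma)\ge S(\gamma)$ for all $m$, and $V_m(\gamma)\to S(\gamma)$ as $m\to\infty$.
2. $S$ is nondecreasing, concave and continuous on $[0,\infty)$.
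3. For the CREM, $S(0)=x_*$, $S$ is strictly increasing on $[0,\gamma_s]$, and $S(\gamma)=x_s$ for $\gamma\ge\gamma_s$.

*Proof:* See Appendix B. ∎

## V. Optimal Search for the Classical Case

### A. Converse

We first show that adaptivity does not help in finding a rare subtree. Fix depths $d<d'$. For $|u|=d$, let $W_u$ be the array of edge weights in the subtree of $u$ between depths $d$ and $d'$. These arrays are independent and identically distributed. Let $B$ be a measurable set of arrays with $\Pr(W_u\in B)=\pi$.

**Lemma 5.1.** Every classical algorithm with $Q$ queries satisfies $\Pr(W_{\hat v[d]}\in B)\le(Q+1)\pi$.

*Proof:* We may assume $0<\pi<1$. Let the set $\mathcal M$ contain each vertex of depth $d$ independently with probability $\pi$. Independently, draw arrays $W_u^0$ conditioned to lie outside $B$, and arrays $W_u^1$ conditioned to lie in $B$.

The true instance uses $W_u^1$ for $u\in\mathcal M$ and $W_u^0$ otherwise, and has the correct law. The *reference instance* uses $W_u^0$ for all $u$, with all other weights unchanged. It is independent of $\mathcal M$.

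Call $v$ *marked* if $|v|\ge d$ and $v[d]\in\mathcal M$. The two instances have the same value at every unmarked vertex, and the event in the lemma is that $\hat v$ is marked.

Run the algorithm on both instances with the same random seed. In the reference run, each query and the output are marked with probability at most $\pi$. If none of them is marked, the two runs coincide and the true output is unmarked. ∎

**Proposition 5.1.** Part 2 of Theorem 3.1 holds for classical algorithms.

*Proof:* See Appendix C. ∎

### B. Search Algorithm

The algorithm uses estimates $\tilde X_v$ that satisfy, for a small constant $\rho>0$,
$$|\tilde X_v-X_v|\le\rho n\quad\text{whenever }|v|\in\{n_0,\dots,n_m\}.\tag{7}$$
Leaf queries suffice to obtain them, as was also sketched for the linear-time algorithm in [2, Sec. 4].

**Lemma 5.2.** Fix $m$ and $\rho>0$. There are estimates satisfying (7) w.h.p., each computed from the encoded values of a bounded number of leaves.

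*Proof:* See Appendix D. ∎

Let $x<S(\gamma)$. Algorithm I spends according to (P2), after first saving $2/m$ units of energy. It stops branching whenever the battery is full. Its parameters exist because $S$ and $\psi$ are continuous, and they do not depend on $n$.

**TABLE I. Algorithm I: Find a leaf of value at least $xn$.**

> 1. Choose $\gamma'\in(0,\gamma)$, an integer $m\ge2$ and $\epsilon>0$ with $\gamma'+7/m<\gamma$ and $S(\gamma')-\psi(1,2/m)-2m\epsilon>x$.
> 2. Take an optimal solution of (P2) for $\gamma'$ satisfying (5). Set $\tilde P_j=(P_j-2/m)^+$, $\tilde p_j=\tilde P_j-\tilde P_{j-1}$ and $y_j=\psi(\alpha_j,\tilde p_j)-\epsilon$.
> 3. Let $r_j$ be the function in (4) for $\alpha=\alpha_j$. Choose $0<\rho\le\epsilon/4$ with $r_j(y_j-4\rho)\ge r_j(y_j)-1/m^2$ for all $j$.
> 4. Set $\beta_0=0$. Call block $j$ *open* if $\beta_{j-1}\le\gamma'+3/m$, and *closed* otherwise. Set $\beta_j=\beta_{j-1}+\frac1m\mathbf 1\{j\text{ open}\}-r_j(y_j)$.
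> 5. A vertex is *allowed* if all its bits in closed blocks are zero. An allowed vertex $v$ is *accepted* if $\tilde X_{v[n_j]}-\tilde X_{v[n_{j-1}]}\ge(y_j-2\rho)n$ for every $j\ge1$ with $n_j\le|v|$.
> 6. Search the tree of accepted vertices depth first, and output the first accepted leaf. If there is none, or the budget runs out, output any leaf.

**Proposition 5.2.** Suppose that (7) holds w.h.p. Then the following hold w.h.p.:

1. At most $2^{(\gamma'+7/m)n}$ vertices are accepted.
2. Some leaf is accepted.
3. Every accepted leaf has value at least $xn$.

*Proof:* See Appendix E. ∎

Depth-first search tests only the accepted vertices and their children. Each test takes a bounded number of leaf queries, and the search stores only the current vertex and counters. Since $\gamma'+7/m<\gamma$, part 1 of Theorem 3.1 follows for classical algorithms.

### C. Beam Search

Beam search of width $N$ keeps the $N$ best vertices at each depth and examines their children. For Gaussian weights, this is the $N$-CREM of [3].

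**Proposition 5.3.** If $(\log N)/n\to\gamma>0$, the best leaf value found by beam search, divided by $n$, converges in probability to $S(\gamma)$.

*Proof:* Beam search makes at most $2nN$ queries. The upper bound therefore follows from Proposition 5.1 and the continuity of $S$.

For the lower bound, fix $x<S(\gamma)$ and take $\tilde X=X$ in Algorithm I. Acceptance at depth $k$ then depends only on the weights down to depth $k$. We use the monotone coupling of [13]. At each depth, give the $i$-th best accepted vertex and the $i$-th best beam vertex the same fresh pair of child weights. Unpaired vertices receive independent weights. Both processes have their correct laws.

By induction on the depth, the $i$-th best beam value is at least the $i$-th best accepted value, as long as no level has more than $N$ accepted vertices. By Proposition 5.2, w.h.p. no level does, and an accepted leaf has value at least $xn$. ∎

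## VI. Optimal Search for the Quantum Case

### A. Converse

The proof of Proposition 5.1 uses the query model only through Lemma 5.1. Its quantum counterpart follows from the hybrid argument of [14].

**Lemma 6.1.** Every quantum algorithm with $Q$ queries satisfies $\Pr(W_{\hat v[d]}\in B)\le(2Q+1)^2\pi$.

*Proof:* Use the two instances from Lemma 5.1, and fix the random seed. In the reference run, let $\chi_t$ be the state before query $t+1$, and let $\chi_Q$ be the final state. Let $\chi$ be the final state of the true run. Let $\Pi$ and $\Pi'$ project the query register and the output register, respectively, onto the marked vertices.

The two query unitaries agree on the kernel of $\Pi$. Replacing them one at a time gives $\|\chi-\chi_Q\|\le2\sum_{t<Q}\|\Pi\chi_t\|$, and hence
$$\|\Pi'\chi\|\le\|\Pi'\chi_Q\|+2\sum_{t<Q}\|\Pi\chi_t\|.$$
The states $\chi_t$ are independent of $\mathcal M$, so each norm on the right has mean square at most $\pi$. Minkowski's inequality gives $\mathbb E\|\Pi'\chi\|^2\le(2Q+1)^2\pi$. The left side is the probability in the lemma. ∎

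If $Q\le2^{\gamma n/2}$, this bound is at most $9\cdot2^{\gamma n}\pi$. Appendix C therefore proves part 2 of Theorem 3.1 for quantum algorithms as well.

### B. Search Algorithm

We use Montanaro's quantum backtracking theorem [15] in the following form. Suppose a predicate labels each binary string of length at most $n$ as true, false or undecided. Suppose the backtracking tree, which expands the undecided strings starting from the root, has at most $T$ vertices and contains a true one. Then a quantum algorithm finds a true vertex, with failure probability at most $\delta$, using $O(\sqrt T\,n^{3/2}\log n\log(1/\delta))$ evaluations of the predicate and polynomial space.

Label the accepted leaves true, the other accepted vertices undecided, and all remaining vertices false. One evaluation, including uncomputation, takes a bounded number of leaf queries. By Proposition 5.2, w.h.p. the theorem applies with $T=3\cdot2^{(\gamma'+7/m)n}$. With $\delta=1/n$, it uses fewer than $2^{\gamma n/2}$ queries for large $n$. This completes the proof of Theorem 3.1.

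### C. Comparison: Classical vs. Quantum

For the CREM with $x_*<x_s$, let $\Gamma:[x_*,x_s]\to[0,\gamma_s]$ be the inverse of $S$. It is continuous, increasing and convex.

**Proposition 6.1.** For the CREM, the following hold.

1. For $x_*<x<x_s$, the least number of queries that finds a leaf of value at least $xn$ with probability at least $1/2$ is $2^{\Gamma(x)n+o(n)}$ in the classical case and $2^{\Gamma(x)n/2+o(n)}$ in the quantum case.
2. For $x>x_*$, every quantum algorithm with $2^{o(n)}$ queries succeeds with exponentially small probability.
3. $x_Q(\gamma)>x_C(\gamma)$ if and only if $\gamma<\gamma_s$.

*Proof:* By Proposition 4.2, $S(\gamma)>x$ for $\gamma>\Gamma(x)$ and $S(\gamma)<x$ for $\gamma<\Gamma(x)$. Theorem 3.1 then gives part 1. Part 2 follows from the continuity of $S$ at zero. Part 3 holds because $S$ increases strictly up to $\gamma_s$ and is constant afterwards. ∎

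## VII. Numerical Results

Consider the CREM with $A(t)=t^q$ and $q>1$. Here $\hat A(z)=z$ and $x_s=\sqrt{2\ln2}$. By (6), the classical exponent for approaching the ground state is
$$\gamma_s=\max_{0\le z\le1}(z^{1/q}-z)=(1-1/q)\,q^{-1/(q-1)}.$$

For $q=2$ and $0\le\gamma\le1/4$, put $w=\sqrt{\gamma^2+2\gamma}$ and $y=1+\gamma-w$. The shortest path follows the line $4\gamma z$ up to $z=\gamma$, then the parabola $(z+\gamma)^2$ up to $z=y-\gamma$, and then its tangent to $(1,1)$. Integration gives
$$\frac{S(\gamma)}{x_s}=\frac{2\sqrt2}3\,y^{3/2}+w\sqrt{2y}-\frac23\,\gamma^{3/2}.\tag{8}$$

Table II compares the exact exponents with the best lower bound supplied by the proof in [2, Sec. 3]. In bits, that bound is $\max_K\frac1K\big((x/V_K(0))^2-1\big)$.

**TABLE II. Query exponents for $A(t)=t^2$.**

| $x/x_s$ | Lower bound from [2] | Classical exponent | Quantum exponent |
|---|---|---|---|
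| 0.9428 (threshold) | 0 | 0 | 0 |
| 0.9672 | 0.008 | 0.05 | 0.025 |
| 0.9828 | 0.019 | 0.10 | 0.050 |
| 0.9927 | 0.028 | 0.15 | 0.075 |
| 0.9983 | 0.034 | 0.20 | 0.100 |
| $\to1$ | 0.036 | 0.25 | 0.125 |

As a consistency check, (8) gives $S(\gamma)=x_*+\gamma\sqrt{\ln2}+o(\gamma)$ near zero. The same slope results from formally extrapolating the super-critical expansion of [3] to $N=2^{\gamma n}$.

## VIII. Concluding Remarks

We determined the classical and quantum query exponents of the CREM at all values between the algorithmic threshold and the ground state. Both are read from one shortest path, which solves a finite-battery power allocation problem. Three questions are not addressed here.

1. The results give the value up to $o(n)$ and the cost up to a factor $2^{o(n)}$. They do not resolve the lower-order terms studied in [3].
2. Above $S(\gamma)$, the success probability is exponentially small, but its exponent has not been determined.
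3. The converse uses the independence of disjoint subtrees, so it does not apply to mixed $p$-spin models.

## Appendix A. Proof of Proposition 4.1

For a nondecreasing $G:[0,1]\to[0,1]$ and $f\in\mathcal F$, define
$$J_f^m(G)=\frac1m\sum_{i=1}^mf\Big(m\big(G(\tfrac im)-G(\tfrac{i-1}m)\big)\Big).$$
The integral of $G'$ over an interval is at most the increment of $G$. Jensen's inequality therefore gives $J_f(G)\le J_f^m(G)$.

The step functions formed by these difference quotients converge to $G'$ almost everywhere, and their integrals are at most one. Since $f(g)/g\to0$, their images under $f$ are uniformly integrable. Hence $J_f^m(G)\to J_f(G)$.

**Lemma A.1.** Let $G_k:[0,1]\to[0,1]$ be nondecreasing, with $A(z-\delta_k)\le G_k(z)\le A(z+\gamma+\delta_k)$ and $\delta_k\to0$. Then a subsequence converges pointwise to a feasible $G$ for (P3). Along it, $\limsup J_f(G_k)\le J_f(G)$ for every $f\in\mathcal F$.

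*Proof:* Helly's theorem gives the subsequence, and its limit is feasible because $A$ is continuous. For fixed $m$, we have $\limsup_kJ_f(G_k)\le\lim_kJ_f^m(G_k)=J_f^m(G)$. Now let $m\to\infty$. ∎

Consider the polygons through points $(i/m,g_i)$ with $g_0=0$, $g_m=1$ and
$$A(i/m)\le g_i\le A(i/m+\gamma),\qquad0<i<m.$$
Let $G^m$ be a shortest one, with slopes $s_i=m(g_i-g_{i-1})$. If $s_{i+1}>s_i$, raising $g_i$ would shorten the polygon, so $g_i$ equals its upper bound. Likewise, if $s_{i+1}<s_i$, then $g_i$ equals its lower bound.

Take another such polygon, with heights $\bar g_i$ and slopes $\bar s_i$. Let $f$ be concave on an open interval containing all the slopes, with right derivative $f'$. Summation by parts gives
$$\sum_{i=1}^m\big(f(\bar s_i)-f(s_i)\big)\le\sum_{i=1}^mf'(s_i)(\bar s_i-s_i)=m\sum_{i=1}^{m-1}\big(f'(s_i)-f'(s_{i+1})\big)(\bar g_i-g_i)\le0.\tag{9}$$
The last inequality holds term by term, by the contact conditions above.

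First apply (9) with $f(s)=\min(s,0)$ and $\bar g_i=A(i/m)$. This shows that every $s_i$ is nonnegative.

Next, let $H$ be feasible for (P3), and put $\bar g_i=H(i/m)$ for $0<i<m$. Apply (9) to $f(\cdot+\eta)$ with $f\in\mathcal F$, and let $\eta\downarrow0$. We obtain $J_f(H)\le J_f^m(H)\le J_f(G^m)$.

The polygons $G^m$ satisfy Lemma A.1 with $\delta_m=1/m$, and they do not depend on $f$. A subsequential limit $G_\gamma$ thus maximizes every $J_f$.

The length of a feasible curve is
$$\int_0^1\sqrt{1+G'^2}+\Big(1-\int_0^1G'\Big)=2-J_{f_0}(G),\qquad f_0(g)=1+g-\sqrt{1+g^2}.$$
Since $f_0\in\mathcal F$, the curve $G_\gamma$ is shortest. Since $f_0$ is strictly concave and the feasible set is convex, all shortest curves have the same derivative almost everywhere.

Finally, let $\gamma\ge1$. The upper bound is then $1$, and $g_i=1$ forces $s_{i+1}=0$. Thus $G^m$ is concave, with corners only on the graph of $A$. It is the least concave majorant of the points $(i/m,A(i/m))$, which converges to $\hat A$ by uniform continuity. ∎

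## Appendix B. Proof of Proposition 4.2

Write $J$ for the objective of (P3).

1) Given a feasible $G$, define
$$P_k=\sup\{z\in[0,k/m]:G(z)\le A(k/m)\},\qquad\sup\emptyset=0.$$
This sequence is nondecreasing, with $P_0=0$ and $P_m=1$. It satisfies (5), because $G(k/m-\gamma)\le A(k/m)$ whenever $k/m\ge\gamma$.

For $z<P_k$, we have $G(z)\le A(k/m)$. For $z>P_k$, we have $G(z)\ge A(k/m)$, by the definition of $P_k$ if $z\le k/m$, and by $G\ge A$ otherwise. Thus $G$ increases by at most $\alpha_k$ on $(P_{k-1},P_k)$. By Jensen's inequality and Proposition 3.1,
$$J(G)\le\sum_k\psi(\alpha_k,P_k-P_{k-1})\le V_m(\gamma).$$

Conversely, take an optimal solution of (P2) satisfying (5). On each nonempty interval $[P_{k-1},P_k)$, let $G_m$ rise linearly from $A((k-1)/m)$ to $A(k/m)$, and put $G_m(1)=1$. Then $J(G_m)=V_m(\gamma)$. On that interval, $(k-1)/m-\gamma\le z<k/m$, so
$$A(z-1/m)\le G_m(z)\le A(z+\gamma+1/m).$$
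Lemma A.1, applied to a subsequence attaining the upper limit, gives $\limsup_mV_m(\gamma)\le S(\gamma)$.

2) Problem (P2) has a concave objective and constraints that are linear in $(p,\gamma)$. Hence $V_m$ is concave and nondecreasing in $\gamma$, and so is its limit $S$. This gives continuity on $(0,\infty)$. Continuity at zero follows from Lemma A.1 applied to $G_{\gamma_k}$ with $\gamma_k\downarrow0$.

3) At $\gamma=0$, the only feasible curve is $A$, so $S(0)=x_*$. By Proposition 4.1, $S(\gamma)\le J(\hat A)=x_s$ for all $\gamma$. Equality holds for $\gamma\ge\gamma_s$, since $\hat A$ is then feasible.

Suppose conversely that $S(\gamma)=x_s$. Then $G_\gamma$ and $\hat A$ both solve (P3) with battery size $1$. The strict concavity of the square root gives $G_\gamma'=\hat A'$ almost everywhere. The function $\hat A$ is absolutely continuous, with $\int_0^1\hat A'=1$. Since $G_\gamma$ is nondecreasing with values in $[0,1]$, this forces $G_\gamma=\hat A$, and so $\gamma\ge\gamma_s$.

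Thus $S(\gamma)<S(\gamma_s)$ for $\gamma<\gamma_s$. By concavity, $S$ is strictly increasing on $[0,\gamma_s]$. ∎

## Appendix C. Proof of Proposition 5.1

We use only the bound
$$\Pr(W_{\hat v[d]}\in B)\le9\cdot2^{\gamma n}\pi,\tag{10}$$
which holds for both types of algorithms in part 2 of Theorem 3.1, by Lemmas 5.1 and 6.1.

Since $x>S(\gamma)$, we can choose $m$ and then $\eta>0$ such that
$$V_m(\gamma)+m\big(\eta+\psi(1,2\eta)\big)<x.\tag{11}$$
Choose an integer $K$ with $K\eta>1+\eta$, and put $C=(K+1)^m$.

Define the *cost* $c_j(v)$ as the largest $p\in\{\eta,2\eta,\dots,K\eta\}$ with $Y_j(v)\ge n(\psi(\alpha_j,p)+\eta)$. If there is no such $p$, set $c_j(v)=0$. For large $n$, (3) gives $\Pr(c_j(v)\ge p)\le2^{-pn}$ at every grid value $p$. The costs of a fixed vertex in different blocks are independent. Summing over at most $C$ cost vectors gives, for every $b\ge0$,
$$\Pr\Big(\sum_{j=i+1}^kc_j(v)\ge b\Big)\le C2^{-bn}.\tag{12}$$

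We now show that the costs of the output nearly satisfy both sets of constraints in (P2).

1) *Harvesting constraints.* There are at most $2^{kn/m}$ vertices at depth $n_k$. By (12), the probability that any of them has $\sum_{j\le k}c_j\ge k/m+\eta$ is at most $C2^{-\eta n}$.

2) *Battery constraints.* Fix $i<k$, and take $d=n_i$ and $d'=n_k$. Let $B$ be the set of arrays $W_u$ in which some descendant $v$ of $u$ at depth $n_k$ has
$$\sum_{j=i+1}^kc_j(v)\ge\frac{k-i}m+\gamma+\eta.$$
There are at most $2^{(k-i)n/m+1}$ such descendants, so (12) gives $\pi\le2C2^{-(\gamma+\eta)n}$. By (10), the output satisfies the displayed inequality with probability at most $18C2^{-\eta n}$.

Therefore, outside an event of probability at most $19m^2C2^{-\eta n}$, the costs $c_j=c_j(\hat v)$ satisfy every constraint of (P2) to within $\eta$. The vector $p_j=(c_j-\eta)^+$ is then feasible, because each positive sum of costs is reduced by at least $\eta$.

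Also $c_j\le1+\eta<K\eta$, so $c_j+\eta$ is a grid value. The maximality of $c_j$ and (2) give
$$\frac{Y_j(\hat v)}n<\psi(\alpha_j,c_j+\eta)+\eta\le\psi(\alpha_j,p_j)+\psi(1,2\eta)+\eta.$$
Summing over $j$ and using (11) yields $X_{\hat v}<xn$. The claim holds with $c=\eta/2$. ∎

## Appendix D. Proof of Lemma 5.2

At a leaf, use its encoded value. For $|v|\le n-h$, where $h$ is a constant chosen below, average the encoded values of the $2^h$ leaves $vw0\cdots0$ with $w\in\{0,1\}^h$. For large $n$, these two cases cover all the depths in (7).

By Chernoff's bound, w.h.p. all values lie in $[-n^2,n^2]$. Encoding then changes each estimate by at most one.

Let $\Delta_v$ be the exact average minus $X_v$. At depth $|v|+i$, it involves $2^{\min(i,h)}$ independent weights, each with coefficient $2^{-\min(i,h)}$. Convexity and $\Lambda(0)=0$ give $2^i\Lambda(2^{-i}\theta)\le\Lambda(\theta)$. With $\omega$ the modulus of continuity of $A$, it follows that
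$$\ln\mathbb Ee^{\theta\Delta_v}\le n\,\omega(h/n)\Lambda(\theta)+n\,2^h\Lambda(2^{-h}\theta).$$

Take $\theta=\pm4/\rho$. Since $\Lambda'(0)=0$, we can fix $h$ so that the second term is at most $n/2$ for both signs. The first term is $o(n)$. Hence
$$\Pr(|\Delta_v|>\rho n/2)\le2e^{-3n/2+o(n)},$$
uniformly in $v$. A union bound over fewer than $2^{n+1}$ vertices proves (7). ∎

## Appendix E. Proof of Proposition 5.2

We first show by induction that
$$\frac jm-\tilde P_j\le\beta_j\le\gamma'+\frac4m.\tag{13}$$
The upper bound holds because $\beta_j$ can increase only in an open block, and then by at most $1/m$.

For the lower bound, recall from (4) that $r_j(y_j)\le\tilde p_j$. This proves the induction step for an open block. For a closed block, (5) gives $(j-1)/m-\tilde P_{j-1}\le\gamma'+2/m$, and so
$$\beta_j>\gamma'+\frac3m-\tilde p_j\ge\frac jm-\tilde P_j.$$

Since $\tilde P_j\le(j-2)^+/m$, (13) also implies
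$$\beta_{j-1}-r_j(y_j)\ge\frac{j-1}m-\tilde P_j\ge\frac1m,\qquad j\ge2.\tag{14}$$

Call an allowed vertex $v$ at depth $n_k$ *good* if $Y_j(v)\ge y_jn$ for all $j\le k$. Call it *nearly good* if $Y_j(v)\ge(y_j-4\rho)n$ for all $j\le k$. On the event (7), every good vertex is accepted, and every accepted vertex at depth $n_k$ is nearly good.

1) By (4) and the choice of $\rho$, the expected number of nearly good vertices at depth $n_k$ is at most $2^{(\beta_k+1/m)n+o(n)}$. Each has at most $2^{n/m+2}$ descendants in the next block. By (13), the expected number of all these vertices and descendants is at most $2^{(\gamma'+6/m)n+o(n)}$. On the event (7), they include every accepted vertex. Markov's inequality proves part 1.

2) Let $Z_j$ count the good vertices at depth $n_j$. Let $D_j=2^{n_j-n_{j-1}}$ for an open block and $D_j=1$ for a closed one. Put $q_j=\Pr(Y_j\ge y_jn)$ and
$$\mu_j=\prod_{i\le j}D_iq_i=2^{\beta_jn+o(n)}.$$
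We show that $Z_j\ge2^{-j}\mu_j$ w.h.p. for every $j$.

Since $\tilde p_1=0$, we have $y_1=-\epsilon$ and $q_1\to1$. Markov's inequality applied to $D_1-Z_1$ gives $\Pr(Z_1<D_1/2)\le2(1-q_1)\to0$. This proves the claim for $j=1$.

For $j\ge2$, condition on the weights down to depth $n_{j-1}$. Then $Z_j$ is a sum of $Z_{j-1}$ independent variables in $[0,D_j]$, each with mean $D_jq_j$. Its conditional variance is at most $Z_{j-1}D_j^2q_j$. By Chebyshev's inequality, the conditional probability that $Z_j<\frac12Z_{j-1}D_jq_j$ is at most $4/(Z_{j-1}q_j)$.

On the event $Z_{j-1}\ge2^{-(j-1)}\mu_{j-1}$, this bound is at most $2^{-n/m+o(n)}$ by (14). The induction is complete. In particular, $Z_m>0$ w.h.p., which proves part 2.

3) We have $0\le\tilde p_j\le p_j$ and $\sum_j(p_j-\tilde p_j)=2/m$. By (2) and Proposition 4.2,
$$\sum_j\psi(\alpha_j,\tilde p_j)\ge V_m(\gamma')-\psi(1,2/m)\ge S(\gamma')-\psi(1,2/m).$$
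Since $4\rho\le\epsilon$, every nearly good leaf has value at least
$$n\big(S(\gamma')-\psi(1,2/m)-2m\epsilon\big)>xn.$$
This proves part 3. ∎

## References

[1] A. Bovier and I. Kurkova, "Derrida's generalized random energy models 2: Models with continuous hierarchies," *Ann. Inst. H. Poincaré Probab. Statist.*, vol. 40, 2004.

[2] L. Addario-Berry and P. Maillard, "The algorithmic hardness threshold for continuous random energy models," *Math. Stat. Learn.*, vol. 2, 2019; arXiv:1810.05129.

[3] A. Legrand and P. Maillard, "Time-inhomogeneous N-particle branching Brownian motion and the continuous random energy model," arXiv:2402.04917.

[4] R. Pemantle, "Search cost for a nearly optimal path in a binary tree," *Ann. Appl. Probab.*, vol. 19, pp. 1273–1291, 2009.

[5] F.-H. Ho, "Sampling from the Gibbs measure of the continuous random energy model and the hardness threshold," arXiv:2308.00857.

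[6] J. Yang and S. Ulukus, "Optimal packet scheduling in an energy harvesting communication system," *IEEE Trans. Commun.*, vol. 60, 2012.

[7] K. Tutuncuoglu and A. Yener, "Optimum transmission policies for battery limited energy harvesting nodes," *IEEE Trans. Wireless Commun.*, vol. 11, 2012.

[8] C. Huang, R. Zhang, and S. Cui, "Throughput maximization for the Gaussian relay channel with energy harvesting constraints," *IEEE J. Sel. Areas Commun.*, vol. 31, 2013; arXiv:1109.0724.

[9] A. F. Veinott, Jr., "Least d-majorized network flows with inventory and statistical applications," *Management Sci.*, vol. 17, 1971.

[10] M. Lifshits and E. Setterqvist, "Energy of taut strings accompanying Wiener process," *Stochastic Process. Appl.*, vol. 125, 2015.

[11] B. Mallein, "Maximal displacement of a branching random walk in time-inhomogeneous environment," *Stochastic Process. Appl.*, vol. 125, 2015.

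[12] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. Springer, 1998.

[13] J. Bérard and J.-B. Gouéré, "Brunet–Derrida behavior of branching-selection particle systems on the line," *Comm. Math. Phys.*, vol. 298, 2010.

[14] C. H. Bennett, E. Bernstein, G. Brassard, and U. Vazirani, "Strengths and weaknesses of quantum computing," *SIAM J. Comput.*, vol. 26, 1997.

[15] A. Montanaro, "Quantum-walk speedup of backtracking algorithms," *Theory Comput.*, vol. 14, no. 15, 2018.
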